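# On generic $C$-test words for free and hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word $w$ in $n$ letters is a $C$-test word for a group $G$ if $w(X)=w(Y)\ne1$ forces the $n$-tuples $X$ and $Y$ to be conjugate in $G$. Ivanov constructed such words for free groups, and Lee constructed ones that vanish only on tuples generating a cyclic subgroup. We prove that for every torsion-free hyperbolic group $G$, and in particular for every free group, all but an exponentially small proportion of the elements of $[F_n,F_n]$ have both properties. Moreover, their non-trivial values are never proper powers. We also determine exactly which acylindrical actions on hyperbolic spaces admit an analogous result. It follows that a random pair of elements solves Shpilrain's problem, and that a random one-relator group has no non-abelian free quotient.

## 1. Introduction

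Let $F_n=\langle x_1,\dots,x_n\rangle$ be the free group of rank $n\ge2$. Shpilrain [1] asked whether the images of two suitable elements can determine every endomorphism of $F_n$ with non-cyclic image. Ivanov [12] settled the case of monomorphisms by means of the following notion, which we state for an arbitrary group.

**Definition.** A non-trivial $w\in F_n$ is a *$C$-test word* for a group $G$ if any $X,Y\in G^n$ with $w(X)=w(Y)\neq1$ are simultaneously conjugate in $G$.

Lee [16] answered Shpilrain's question in full. For each $n$ she built a $C$-test word for free groups that vanishes exactly on the tuples generating a cyclic subgroup. Her words come from a recursion of long powers and commutators, and for $n\ge3$ some of their non-trivial values are proper powers. They have become a standard tool in the study of verbally closed subgroups [14, 21]; see [19] for free products.

Two related results go beyond free groups. Bogopolski [3] constructed test words in acylindrically hyperbolic groups, each adapted to one given tuple. Kharlampovich and Sklinos [13], extending a construction for trees [9], found for each torsion-free hyperbolic group a finite set of words such that, on any non-commuting pair, one of them takes a small cancellation value.

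We show that no special construction is needed, and that the target group need not be free. Say that *almost every* element of $F_n$ has a property if the proportion of elements of length $L$ that lack it is $O(e^{-cL})$ for some $c>0$. For even $L$, the proportion of elements of length $L$ lying in $[F_n,F_n]$ is of order $L^{-n/2}$ [25]. So the exceptions also form an exponentially small part of $[F_n,F_n]$.

**Theorem 1.** *Let $G$ be a torsion-free hyperbolic group and let $n\ge2$. Almost every $w\in[F_n,F_n]$ has the following properties for all $X,Y\in G^n$.*

(a) *$w(X)=1$ if and only if $\langle X_1,\dots,X_n\rangle$ is cyclic. If this subgroup is not cyclic, then $w(X)$ is not a proper power.*

(b) *If $w(X)=w(Y)\ne1$, then there is $k\in\mathbb Z$ with $Y_i=w(X)^kX_i\,w(X)^{-k}$ for all $i$.*

To our knowledge, the genericity is new even for free groups, and the existence of such words is new for general $G$.

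Theorem 1 is a case of a more general statement. An isometric action of $G$ on a geodesic hyperbolic space $S$ is *acylindrical* if for every $\varepsilon$ there are $R$ and $N$ such that at most $N$ elements move each of two given points at distance $\ge R$ by at most $\varepsilon$. A homomorphism $\phi:F_n\to G$ is *non-elementary* if its image contains two loxodromic elements with disjoint pairs of fixed points at infinity.

We write $\phi\approx\psi$ if there are $g\in G$ and a finite subgroup $K\le G$, normalized by $\phi(F_n)$, such that $g\psi(v)g^{-1}\in\phi(v)K$ for all $v\in F_n$. This relation is symmetric. For torsion-free $G$ it is conjugacy.

**Definition.** An element $w\in F_n$ is *determining* for the action if, for all non-elementary $\phi,\psi:F_n\to G$,

- $\phi(w)$ is loxodromic and is not a proper power in $G$, and
- $\phi(w)$ is conjugate to $\psi(w)$ only if $\phi\approx\psi$.

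**Theorem 2.** *For an acylindrical action of $G$ on a geodesic hyperbolic space and for $n\geq 2$, the following are equivalent.*

(i) *There is $M$ such that every non-elementary $\phi:F_n\to G$ sends some word of length at most $M$ to a loxodromic element.*

(ii) *Some element of $F_n$ is determining.*

(iii) *Almost every element of $F_n$ is determining.*

Condition (i) holds for all hyperbolic groups. It holds for acylindrical actions on simplicial trees, and so for free products of arbitrary groups. It also holds for mapping class groups acting on curve graphs [5, 18]. In Section 6 we show that (i) can fail, that the finite group $K$ cannot be omitted, and that no single word serves all torsion-free hyperbolic groups. The proof is probabilistic and does not exhibit a particular word.

The difficulty is that one word has to work for infinitely many homomorphisms at once. Section 2 contains geometric lemmas. Sections 3 and 4 study the random walks defined by one and by two homomorphisms, with constants independent of the homomorphisms. In Section 5 we cut $w$ into blocks of a fixed length. A failure of Theorem 2 yields a polygon in which linearly many blocks fellow travel in a non-crossing pattern. A homomorphism can behave on blocks in only finitely many ways, so a union bound excludes such polygons.

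Several ingredients adapt known ideas. The commutator argument in Lemma 1 goes back to Paulin [24]. Resampling Schottky elements inside a random word is taken from [4, 11], and the drift argument follows [17]. Matching estimates for a fixed random walk appear in [8]. A union bound over the possible behaviours of representations was used by Kozma and Lubotzky [15] for random groups with many relators.

We record two consequences, in both of which $G$ is a torsion-free hyperbolic group.

**Corollary 1.** *For almost every $w\in F_n$, every homomorphism $\langle x_1,\dots,x_n\mid w\rangle\to G$ has cyclic image. In particular, this one-relator group has no non-abelian free quotient.*

**Corollary 2.** *Choose $u_1,u_2$ independently and uniformly among the elements of length $L$ in $F_n$. With probability $1-O(e^{-cL})$, any two homomorphisms $F_n\to G$ with non-cyclic images that agree on $u_1$ and $u_2$ are equal. Consequently every finitely generated group, for instance $G$ itself, contains two elements with this property.*

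## 2. Preliminary Lemmas

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) of Theorem 2 are immediate. Until the end of Section 5 we therefore fix an acylindrical action satisfying (i), with $M\ge2$.

We write $(y\cdot z)_x$ for the Gromov product and $\tau(g)=\lim d(x,g^kx)/k$ for the translation length. Rescale $S$ so that triangles are $1$-slim and the four-point inequality
$$(x\cdot z)_o\ge\min\{(x\cdot y)_o,(y\cdot z)_o\}-1$$
holds. The letter $\kappa$ denotes absolute constants. The letters $C,c$ denote positive constants that may depend on the action, $n$ and $M$, but never on a homomorphism. All of these may change from line to line, while constants with subscripts are fixed.

We use the following standard facts about $1$-hyperbolic spaces; see [7, III.H] and [10].

**(H1)** We have $(y\cdot z)_x\le d(x,[y,z])\le(y\cdot z)_x+\kappa$. The points of $[x,y]$ and $[x,z]$ at distance $(y\cdot z)_x$ from $x$ are $\kappa$-close. If the ends of two geodesics are respectively $\rho$-close, then each point of the first is within $\rho+2$ of the second. It is within $2$ of the second if it is farther than $\rho+2$ from both ends.

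**(H2)** If $d(y_i,y_{i+1})\le1$ for $0\le i<t$, then each point of $[y_0,y_t]$ is within $\log_2t+2$ of some $y_i$.

**(H3)** Let an isometry $g$ move both ends of a geodesic $\gamma:[0,T]\to S$ by at most $\rho$. Then $g$ moves every point of $\gamma$ by at most $3\rho+\kappa$. Moreover there is a *shift* $\xi$ with $|\xi|\le\rho$ such that $d(g\gamma(s),\gamma(s+\xi))\le\kappa$ whenever $2\rho+\kappa\le s\le T-2\rho-\kappa$.

**(H4)** If $h$ is an isometry and $x$ is the midpoint of $[o,ho]$, then $d(x,hx)\le\tau(h)+\kappa$. If $\tau(h)$ exceeds a suitable absolute constant and $x'$ is the midpoint of $[o',ho']$, then some $h^jx'$ is within $\kappa$ of $[x,hx]$.

We also need three quoted results. The first is Olshanskii's polygon lemma [22, Lemma 25], which we take from its statement in [23, §3]. Say that two geodesics *$H$-match* if they have subsegments of length at least $H$ whose ends are, in some order, $\kappa_1$-close. Here $\kappa_1$ is the constant in (Q1).

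**(Q1)** There are absolute constants $\kappa_1,\kappa_2$ with the following property. Let $H\ge\kappa_2$, and suppose that a set of sides of a geodesic $r$-gon has total length greater than $10^3Hr$. Then one of these sides $H$-matches a different side of the polygon.

**(Q2)** [6, Theorem 1.4] For a finite set $\Sigma$ of isometries,
$$\inf_o\max_{g\in\Sigma}d(o,go)\le\max_{g\in\Sigma\cup\Sigma^2}\tau(g)+\kappa.$$

**(Q3)** [5, Lemma 2.2] The translation lengths of loxodromic elements of $G$ have a positive lower bound.

**Lemma 1.** *There are constants $N$ and $C_0$ with the following properties.*

(a) *Let $\rho\ge1$ and $d(y,z)\ge C_0\rho$. If $f,g\in G$ each move both $y$ and $z$ by at most $\rho$, then $g$ commutes with $f^{N!}$.*

(b) *Let $f,f'\in G$ be loxodromic, with $(f^ko\cdot f'^{k'}o)_o$ bounded over $k,k'\in\mathbb Z$. Then the common centralizer of $f^{N!}$ and $f'^{N!}$ has order at most $N$.*

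*Proof.* Take $N$ from the definition of acylindricity, with $\varepsilon$ a sufficiently large absolute constant.

(a) For $0\le j\le N$, the element $f^j$ moves $y$ and $z$ by at most $N\rho$. Apply (H3) to $f^j$ and $g$ on $[y,z]$. If $C_0$ is large, the shifts cancel in the commutator $g^{-1}f^{-j}gf^j$, which therefore moves the two trisection points of $[y,z]$ by at most $\kappa$. By acylindricity two of these $N+1$ commutators coincide. Hence $g$ commutes with $f^j$ for some $1\le j\le N$.

(b) Let $Q$ be a finite subset of the centralizer. Each $q\in Q$ moves the three points $f^{\pm kN!}o$ and $f'^{kN!}o$ by exactly $d(o,qo)$. As $k\to\infty$ these points go to infinity, while the center $z$ of the triangle they span stays in a bounded set.

For large $k$, (H3) shows that $qz$ is within $\kappa$ of all three sides, so $d(z,qz)\le\kappa$. Thus the shift of $q$ along a side is at most $\kappa$. All elements of $Q$ therefore move two far apart points of that side by at most $\kappa$, and $|Q|\le N$. $\square$

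**Lemma 2.** *There is $c_0>0$ such that for every non-elementary $\phi$ there are $o\in S$, $\lambda\ge1$ and a word $a$ of length at most $M$ with*
$$d(o,\phi(x_i)o)\le\lambda\quad(1\le i\le n),\qquad \tau(\phi(a))\ge c_0\lambda .$$

*Proof.* Choose $a$ of length at most $M$ maximizing $\tau(\phi(a))$. By (Q2) we may take $\lambda=\tau(\phi(a))+\kappa$. By (i) and (Q3), $\tau(\phi(a))$ is bounded below by a positive constant. $\square$

We call any such pair $(o,\lambda)$ a *frame* for $\phi$. Then $(go,\lambda)$ is a frame for $g\phi g^{-1}$.

**From now on $\phi$ is non-elementary with frame $(o,\lambda)$, and all distances are divided by $\lambda$.** Thus each letter moves $o$ by at most $1$. Since $\lambda\ge1$, the space is still $1$-hyperbolic and Lemma 1 remains true. Words need not be reduced.

**Lemma 3.** *There is $C_1$ such that for every $R>C_1$ there is $m=m(R)$ with the following property. For every $\phi$ there are distinct words $\sigma_1,\dots,\sigma_{16}$, each of exactly $m$ letters, such that:*

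(a) *$d(o,\phi(\sigma_j)o)\ge R$ for all $j$.*

(b) *For each $y\in S$, at most one $j$ has $(y\cdot\phi(\sigma_j)o)_o>C_1$, and at most one $j$ has $(y\cdot\phi(\sigma_j)^{-1}o)_o>C_1$.*

(c) *For each $j$, the elements of $G$ that move both $o$ and $\phi(\sigma_j)o$ by at most $R$ lie in a subgroup of order at most $N$.*

*Proof.* We omit $\phi$ from the notation. Recall that if a loxodromic isometry preserves a pair of points at infinity, then this is its pair of fixed points.

Let $a$ be as in Lemma 2. Since $\phi$ is non-elementary, some generator $x$ does not preserve the fixed pair of $a$. So $b=xax^{-1}$ has a different fixed pair, and the elements $f_j=b^jab^{-j}$, $1\le j\le32$, have pairwise different fixed pairs. They satisfy $d(o,f_jo)\le C$ and $d(o,f_j^ko)\ge c_0|k|$.

**Claim.** *There is a constant $C'$ with $(f_i^ko\cdot f_j^{k'}o)_o\le C'$ for all $i\ne j$ and all $k,k'\in\mathbb Z$.*

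*Proof of the Claim.* Let $r$ be this product, and let $y\in[o,f_i^ko]$ be at distance $r$ from $o$. By (H1), $y$ is $\kappa$-close to $[o,f_j^{k'}o]$. By (H3), both $f_i$ and $f_j$ move $o$ and $y$ by at most a constant $C\ge1$. If $r\ge C_0C$, then Lemma 1(a) shows that $f_j$ commutes with $f_i^{N!}$. Then $f_j$ preserves the fixed pair of $f_i$, a contradiction. $\square$

For a large integer $k$, depending only on $R$, put $\sigma_j=f_j^kf_{j+16}^{-k}$. These words have even length. By inserting copies of $x_1x_1^{-1}$ we give them a common length $m$ independent of $\phi$.

Write $f=f_j$ and $f'=f_{j+16}$. The Claim gives $(o\cdot\sigma_jo)_{f^ko}\le C'$. Hence
$$d(o,\sigma_jo)\ge2c_0k-2C',\qquad (f^ko\cdot\sigma_jo)_o\ge c_0k-C'.$$
For large $k$ this gives (a). Together with the Claim and two uses of the four-point inequality, it also gives $(\sigma_io\cdot\sigma_jo)_o\le C'+2$ for $i\ne j$. The same holds for the inverses $\sigma_j^{-1}=f'^kf^{-k}$. Now (b) follows with $C_1=C'+3$, and (a) and (b) show that the words are distinct.

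For (c), let $g$ move $o$ and $\sigma_jo$ by at most $R$. Then $g'=f^{-k}gf^k$ moves $f^{-k}o$ and $f'^{-k}o$ by at most $R$. The point $o$ is within $C'+\kappa$ of the geodesic joining these two points, so by (H3) $g'$ moves $o$ by at most $3R+C$. For large $k$, Lemma 1(a) applies to $f,g'$ and the points $o,f^{-k}o$. So $g'$ commutes with $f^{N!}$, and likewise with $f'^{N!}$. Now apply Lemma 1(b). $\square$

## 3. The case of one homomorphism

Let $u_1,u_2,\dots$ be independent letters, uniformly distributed on $\{x_1^{\pm1},\dots,x_n^{\pm1}\}$, and put
$$p_t=\phi(u_1\cdots u_t)o .$$

**Lemma 4.** *There is $C_2\ge C_1$ with the following property. Let $R>2C_1+1$, and take $m$ and $\sigma_j$ from Lemma 3. Let $y\in S$ and let $I\subset[0,t]$ be an interval. With probability at least $1-C_Re^{-c_R|I|}$ there is $i$ such that $[i,i+m]\subset I$, the word $u_{i+1}\cdots u_{i+m}$ is one of the $\sigma_j$, and both $p_i$ and $p_{i+m}$ are within $C_2$ of $[y,p_t]$. Here $C_R,c_R>0$ may depend on $R$, but not on $\phi$, $y$, $t$ or $I$.*

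*Proof.* Choose $r\ge |I|/m-2$ disjoint chunks of $m$ consecutive letters inside $I$. Call a chunk *marked* if it is one of the $\sigma_j$; this has probability $\alpha=16(2n)^{-m}$. Condition on the set of marked chunks and on all letters outside them. If there are $k$ marked chunks, they are now independent and uniform on $\{\sigma_1,\dots,\sigma_{16}\}$.

A marked chunk $u_{i+1}\cdots u_{i+m}$ *fails on the left* if $(y\cdot p_{i+m})_{p_i}>C_1$. It *fails on the right* if $(p_i\cdot p_t)_{p_{i+m}}>C_1$. By Lemma 3(b), given the earlier letters, at most one value of the chunk fails on the left. Given the later letters, at most one value fails on the right.

Hence $k'$ specified marked chunks all fail on a specified side with probability at most $16^{-k'}$. If all $k$ marked chunks fail, at least half of them fail on the same side. This has probability at most $2\cdot2^k\cdot16^{-k/2}=2^{1-k}$. Averaging over $k$ gives the bound $2(1-\alpha/2)^r$.

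Suppose a marked chunk fails on neither side. Then $(p_{i+m}\cdot p_t)_{p_i}\ge R-C_1>C_1+1$, and the four-point inequality gives $(y\cdot p_t)_{p_i}\le C_1+1$. Symmetrically, $(y\cdot p_t)_{p_{i+m}}\le C_1+1$. Now use (H1). $\square$

**Lemma 5.** *For all $\phi$, all $y\in S$ and all $r,t\ge0$:*

(a) $\mathbb P\big((y\cdot p_t)_o>r\big)\le Ce^{-cr}$.

(b) $\mathbb P\big(d(y,p_t)\le ct\big)\le Ce^{-ct}$.

(c) *With probability at least $1-Ce^{-ct}$, at most $N(t+1)^2$ elements of $G$ move both $o$ and $p_t$ by at most $ct$.*

*Proof.* Put $R_0=2C_2+6$.

(a) For $r\ge t$ the probability is zero. For $r<t$, apply Lemma 4 with $R=R_0$ and $I=[0,r]$. Outside an event of probability $Ce^{-cr}$ we get $(y\cdot p_t)_o\le d(o,[y,p_t])\le r+C_2$, which suffices.

(b) By (a), $\mathbb E(y\cdot p_t)_o$ is bounded by a constant $C'$. Apply Lemma 4 with $y=o$, $I=[0,t]$ and any large $R$. For $t$ large in terms of $R$, it gives $d(o,p_t)\ge R-2C_2$ with probability at least $1/2$. So there is $t_0$, independent of $\phi$, with $\mathbb E\,d(o,p_{t_0})\ge2C'+1$. Since
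$$d(y,p_t)=d(y,o)+d(o,p_t)-2(y\cdot p_t)_o,$$
we obtain $\mathbb E\,d(y,p_{t_0})\ge d(y,o)+1$ for every $y$. By the Markov property, $d(y,p_{kt_0})-k$ is a submartingale. Its increments are bounded by $t_0+1$, and Azuma's inequality gives (b).

(c) We may assume that $t$ is large. Put $\gamma=[o,p_t]$ and $I=[t/3,2t/3]$. Outside an exponentially small event, two things hold. First, by (b) there is a constant $c'$ such that all $p_i$ with $i\in I$ are at distance at least $c't$ from both $o$ and $p_t$. Second, Lemma 4 with $R=R_0$ and $y=o$ supplies an index $i$.

Let $g$ move $o$ and $p_t$ by at most $c't/2$. By (H1), $gp_i$ and $gp_{i+m}$ are within $C_2+3$ of points $\gamma(k)$ and $\gamma(k')$, where $k,k'\in[0,t]$ are integers. If $g$ and $g'$ give the same pair $(k,k')$, then $g^{-1}g'$ moves both $p_i$ and $p_{i+m}$ by at most $R_0$. By Lemma 3(c), each pair arises from at most $N$ elements. $\square$

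## 4. The case of two homomorphisms

Let $\psi$ be a second non-elementary homomorphism, with a frame $(o',\lambda')$ such that $\lambda'\le\lambda$. Distances are still divided by $\lambda$. Using the same random letters, put
$$q_t=\psi(u_1\cdots u_t)o'.$$
The steps of $(q_t)$ have length at most $1$. Lemma 5(a) holds for $(q_t)$ with base point $o'$. Lemma 5(b) holds for it with the distance $ct$ replaced by $ct\lambda'/\lambda$.

**Lemma 6.** *For every $R>C_1$ there is $m'$ with the following property. If $g\in G$ and $d(\phi(v)o,g\psi(v)o')\le R$ for all words $v$ of length at most $m'$, then $\phi\approx\psi$.*

*Proof.* Put $m'=m(4R)+N+1$, $\psi'=g\psi g^{-1}$ and $\beta(v)=\phi(v)^{-1}\psi'(v)$. The empty word gives $d(o,go')\le R$. Hence $d(\phi(v)o,\psi'(v)o)\le2R$ for $|v|\le m'$. If $|v|+|v'|\le m'$, then
$$d\big(\beta(v)\phi(v')o,\phi(v')o\big)\le d\big(\phi(v')o,\psi'(v')o\big)+d\big(\psi'(vv')o,\phi(vv')o\big)\le4R .$$
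Take for $v'$ the empty word and the word $\sigma_1$ given by Lemma 3 for $4R$. It follows that all $\beta(v)$ with $|v|\le N+1$ lie in one subgroup of order at most $N$.

So the increasing subgroups $K_j=\langle\beta(v):|v|\le j\rangle$ satisfy $K_j=K_{j+1}$ for some $j\le N$. Call this finite group $K$. For a letter $x$ and $|v|\le j$ we have
$$\phi(x)^{-1}\beta(v)\phi(x)=\beta(vx)\beta(x)^{-1}\in K .$$
Thus $\phi(F_n)$ normalizes $K$. Since $\psi'(x)\in\phi(x)K$ for every letter $x$, the same holds for every word. $\square$

**Lemma 7.** *There is $c_1\in(0,1]$ such that, if $\phi\not\approx\psi$, then for all $g\in G$ and all $t$,*
$$\mathbb P\big(d(p_t,gq_t)\le c_1t\big)\le Ce^{-ct}.$$

*Proof.* Put $\Delta_t=d(p_t,gq_t)$. We show that there is $t_0$, independent of $\phi,\psi,g$, with
$$\mathbb E\Delta_{t_0}\ge\Delta_0+1.\tag{4.1}$$
After $t$ steps the process starts afresh, with $g$ replaced by $\phi(u_1\cdots u_t)^{-1}g\psi(u_1\cdots u_t)$. So (4.1) and Azuma's inequality prove the lemma, as in Lemma 5(b).

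Let $A=(p_t\cdot go')_o$ and $B=(gq_t\cdot o)_{go'}$. Both have uniform exponential tails by Lemma 5(a). Let $E$ be the event $A+B+1<\Delta_0$.

On $E$ we have $(go'\cdot gq_t)_o=\Delta_0-B>A+1$, so $(p_t\cdot gq_t)_o\le A+1$ by the four-point inequality. Also $d(o,gq_t)\ge\Delta_0-2B$. This gives, on $E$,
$$\Delta_t\ge\Delta_0-2A-2B-2+\mathbf 1_E\,d(o,p_t).$$
Off $E$ the same inequality holds, because its right side is negative. Choose $R>C_1$ so that $\mathbb P(A+B+1\ge R)\le1/4$ always.

**Case I.** *$\Delta_0\ge R$.* Then $\mathbb P(E)\ge3/4$, and Lemma 5(b) gives $\mathbb E\Delta_t\ge\Delta_0+ct-C$ for all $t$.

**Case II.** *$\Delta_0<R$.* By Lemma 6, there is $j\le m'$ such that $\Delta_j>R$ with probability at least $(2n)^{-m'}$. Applying Case I from time $j$, and using $\Delta_t\ge0$, we get $\mathbb E\Delta_t\ge(2n)^{-m'}\big(c(t-m')-C\big)$ for large $t$.

In both cases (4.1) holds for a large constant $t_0$. $\square$

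For every word $v$, fix geodesics $\gamma_\phi(v)=[o,\phi(v)o]$ and $\gamma_\psi(v)=[o',\psi(v)o']$. A *translate* always means a translate by an element of $G$.

**Lemma 8.** *Let $\theta,\eta>0$. The following hold for all sufficiently large $\ell$, uniformly in $\phi$ and $\psi$, where $u=u_1\cdots u_\ell$.*

(a) *For every geodesic $\gamma$ of length at most $\ell$, the probability that $\gamma_\phi(u)$ $\theta\ell$-matches a translate of $\gamma$ is at most $\eta$.*

(b) *If $\phi\not\approx\psi$, the probability that $\gamma_\phi(u)$ $\theta\ell$-matches a translate of $\gamma_\psi(u)$ is at most $\eta$.*

*Proof.* In this proof constants may depend on $\theta$. We begin with (b). We may assume that $\lambda'\ge\theta\lambda$, since otherwise $\gamma_\psi(u)$ is too short to match.

Suppose that $\gamma_\phi(u)$ matches $g\gamma_\psi(u)$. Take four points of the matching subsegment of $\gamma_\phi(u)$ at mutual distances at least $\theta\ell/3$. By (H1) and (H2), each is within $O(\log\ell)$ of some $p_t$ and of some $gq_s$. Put $\zeta=\theta\ell/4$. For large $\ell$ we obtain times $t_i,s_i\in[0,\ell]$, $1\le i\le4$, such that
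$$d(p_{t_i},gq_{s_i})\le\rho,\qquad |t_i-t_j|\ge\zeta,\qquad|s_i-s_j|\ge\zeta\quad(i\ne j),\tag{4.2}$$
where $\rho=C\log\ell$. There are at most $(\ell+1)^8$ choices of times. So it suffices to show that, for fixed times, the probability that some $g$ satisfies (4.2) is exponentially small in $\ell$.

Let $T$ be the largest of the eight times. At most one $t_i$ and at most one $s_i$ exceed $T-\zeta$. After renumbering, we may therefore assume that
$$T_0:=\max\{t_1,s_1,t_2,s_2\}\le T-\zeta,\qquad T=\max\{t_3,s_3\}.$$

Let $\Gamma$ be the set of $g$ with $d(p_{t_i},gq_{s_i})\le\rho$ for $i=1,2$. This set is determined by the first $T_0$ letters. If $g,g'\in\Gamma$, then $g'g^{-1}$ moves $p_{t_1}$ and $p_{t_2}$ by at most $2\rho$. Apply Lemma 5(c) to the walk between the times $t_1$ and $t_2$. Outside an exponentially small event, it gives $|\Gamma|\le N(\ell+1)^2$.

Now condition on the first $T_0$ letters and fix $g\in\Gamma$. It remains to show that $d(p_{t_3},gq_{s_3})\le\rho$ has exponentially small conditional probability. Put $T'=\min\{t_3,s_3\}$.

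**Case I.** *$T-T'\ge c_1\zeta/4$.* Condition further on the first $\max\{T_0,T'\}$ letters. One of the two points $p_{t_3}$, $gq_{s_3}$ is now fixed, and the other has at least $c_1\zeta/4$ steps to go. Apply Lemma 5(b) to the latter.

**Case II.** *$T-T'<c_1\zeta/4$.* Then $T'-T_0\ge3\zeta/4$. By Lemma 7, applied from time $T_0$, we have $d(p_{T'},gq_{T'})>3c_1\zeta/4$ outside an exponentially small event. In that case $d(p_{t_3},gq_{s_3})>c_1\zeta/2>\rho$.

This proves (b). For (a), let $q_0,\dots,q_\ell$ instead be fixed points running along $\gamma$ from end to end, with consecutive distances at most $1$. We obtain (4.2) as before, and number the times so that $t_1<t_2<t_3$. The set $\Gamma$ is now determined by the first $t_2$ letters, and it obeys the same bound. For $g\in\Gamma$ the point $gq_{s_3}$ is fixed, and Lemma 5(b), applied from time $t_2$, finishes the proof. $\square$

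## 5. Proof of Theorem 2

Let $w=u_1\cdots u_L$ and $J=\lfloor L/\ell\rfloor$. Write $w$ as a product of blocks $w_1,\dots,w_J$ of $\ell$ letters each, followed by fewer than $\ell$ letters.

Given $\theta$, $\ell$ and $\phi,\psi$ as in Section 4, a *$w$-polygon* is a closed geodesic polygon with the following sides:

- sides $P_1,\dots,P_J$, where $P_i$ is a translate of $\gamma_\phi(w_i)$;
- either sides $Q_1,\dots,Q_J$, where $Q_i$ is a translate of $\gamma_\psi(w_i)$, or no such sides;
- at most $J$ *short* sides, each of length less than $\theta\ell$.

We also require that, ignoring short sides, the cyclic order is $P_{a+1},\dots,P_{a+J},Q_{b+J},\dots,Q_{b+1}$ for some $a,b$, with indices modulo $J$.

**Lemma 9.** *There are $\theta>0$ and $\ell$ such that, with probability at least $1-Ce^{-cL}$, the word $w$ has the following property. For all $\phi,\psi$ as in Section 4 and every $w$-polygon, the sides $Q_i$ are present, $\phi\approx\psi$, and $P_i$ $\theta\ell$-matches $Q_i$ for some $i$.*

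*Proof.* Call a word $v$ of $\ell$ letters *long* for $\phi$ if $\gamma_\phi(v)$ has length at least $2c_2\ell$. By Lemma 5(b), we can fix $c_2\in(0,1]$ so that, for all large $\ell$ and all $\phi$, at least three quarters of these words are long. Put $\theta=c_2/(2\cdot10^4)$, and choose $\eta$ with $\eta^{c_2/6}=4^{-9}$. Finally fix $\ell$ so large that Lemma 8 holds and $\theta\ell>\max\{\kappa_1,\kappa_2\}$. Below, "match" means "$\theta\ell$-match".

The *type* of $(\phi,\psi)$ consists of the following data, where $v,v'$ range over the words of $\ell$ letters:

1. the set of words that are long for $\phi$;
2. the set of pairs $(v,v')$ such that $\gamma_\phi(v)$ matches a translate of $\gamma_\phi(v')$;
3. the set of pairs $(v,v')$ such that $\gamma_\phi(v)$ matches a translate of $\gamma_\psi(v')$;
4. whether or not $\phi\approx\psi$.

The number of types is finite and independent of $L$. By Hoeffding's inequality for each type, we may discard an event of probability $Ce^{-J/8}$ and assume that, for every $\phi$, at least half of the blocks are long. Then the sides $P_i$ of any $w$-polygon have total length at least $c_2\ell J$.

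**Claim.** *In any $w$-polygon one can draw at least $c_2J/2$ arrows with the following properties. They start at distinct sides $P_i$. Each ends at another side $P_j$ or $Q_j$ that matches its starting side. Viewed as chords of a disc bounded by the polygon, they do not cross.*

*Proof of the Claim.* We cut the polygon repeatedly. At each stage we have a collection of polygons whose sides are pieces of the original sides, or cuts of length at most $\kappa_1$. Each original side contributes at most one piece to each polygon. A piece of $P_i$ is *active* if no arrow starts at $P_i$ yet.

Suppose that $k<c_2J/2$ cuts have been made. Each cut adds at most four sides and makes one $P_i$ inactive. So there are at most $3J+4k\le5J$ sides in all, and the total active length is at least $c_2\ell J/2$. Hence some polygon of the collection, with $r$ sides say, has active length at least $c_2\ell r/10>10^3\theta\ell r$.

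By (Q1), an active piece of some $P_i$ matches another side of this polygon. That side has length at least $\theta\ell$, so it is neither a cut nor part of a short side. It is therefore a piece of some $Q_j$, or of some $P_j$ with $j\neq i$. Draw the arrow, and cut the polygon in two along a geodesic joining two $\kappa_1$-close ends of the matching subsegments. Each cut is made inside one polygon of the collection, so the arrows do not cross. $\square$

We now count arrow systems, regarded as directed graphs on the symbols $P_i,Q_j$. There are at most $2J^2$ choices of the cyclically ordered vertex set. For each choice, the underlying non-crossing graph lies in a triangulation of a convex polygon with at most $2J$ vertices. There are at most $4^{2J}$ triangulations. Each has at most $4J$ edges, and each edge can carry arrows in four ways. So there are at most $2J^24^{6J}\le4^{8J}$ systems.

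Call an arrow from $P_i$ to $P_j$ or $Q_j$ *backward*, *forward* or *level* according as $j<i$, $j>i$ or $j=i$. A level arrow ends at $Q_i$. Fix a type that occurs and an arrow system. Say that an arrow is *realized* if $(w_i,w_j)$ lies in set 2 of the type (for an arrow to $P_j$) or in set 3 (for an arrow to $Q_j$).

Suppose that the system has $k$ backward arrows. Reveal the blocks in increasing order. By Lemma 8(a), each backward arrow is realized with conditional probability at most $\eta$. So all of them are realized with probability at most $\eta^k$. The same bound holds for forward arrows, on revealing the blocks in decreasing order. If the type has $\phi\not\approx\psi$, it also holds for level arrows, by Lemma 8(b) and independence. When $k\ge c_2J/6$, this bound is at most $4^{-9J}$.

Take the union over all types and systems. Outside an event of probability $C4^{-J}$, every system whose arrows are all realized has fewer than $c_2J/6$ backward arrows and fewer than $c_2J/6$ forward arrows. Unless $\phi\approx\psi$, it also has fewer than $c_2J/6$ level arrows. All arrows in the Claim are realized, and there are at least $c_2J/2$ of them. So some of them are level, and $\phi\approx\psi$. $\square$

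*Proof of Theorem 2.* Let $L$ be large and let $w$ have the property in Lemma 9. We show that $w$ is determining. The implied constants below do not depend on $\phi$ or $\psi$.

Put $h=\phi(w)$, and extend $(p_t)_{0\le t\le L}$ to all integers $t$ by $p_{t+L}=hp_t$. Call $t$ a *joint* if $t\equiv i\ell\pmod L$ for some $0\le i<J$. Every integer is within $2\ell$ of a joint. If $t$ is a joint, then $p_t$ is joined to $p_{t+L}$ by translates of the $\gamma_\phi(w_i)$, in cyclic order, together with one geodesic of length less than $\ell$. Note also that up to four geodesics of total length at most $\theta L/4$ can be subdivided into at most $J$ short sides.

**Claim 1.** *$\tau(h)\ge\theta L/5$. In particular, $h$ is loxodromic.*

*Proof of Claim 1.* Let $x$ be the midpoint of $[p_0,p_L]$. By (H2) there is a joint $t$ with $d(x,p_t)=O(\log L)$. By (H4), $d(p_t,p_{t+L})\le\tau(h)+O(\log L)$. If $\tau(h)<\theta L/5$, then closing the path from $p_t$ to $p_{t+L}$ by a geodesic gives a $w$-polygon without sides $Q_i$. This contradicts Lemma 9, applied with $\psi=\phi$. $\square$

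**Claim 2.** *If $\psi$ is as in Section 4 and $\psi(w)=h$, then $\phi\approx\psi$. Moreover, $d(p_t,h^jq_t)\le2\ell+\kappa_1$ for some integers $t,j$.*

*Proof of Claim 2.* Extend $(q_t)$ by $q_{t+L}=hq_t$. Let $x$ and $t$ be as in the proof of Claim 1, and let $x'$ be the midpoint of $[q_0,q_L]$. By (H2), $x'$ is within $O(\log L)$ of some $q_s$.

By Claim 1 and (H4), some $h^jx'$ is within $\kappa$ of $[x,hx]$. By (H1) it is then within $O(\log L)$ of $[p_t,p_{t+L}]$, and by (H2) it is within $O(\log L)$ of a point of the walk $(p_t)$. Hence there are joints $t',s'$ with
$$d(p_{t'},q_{s'})=d(p_{t'+L},q_{s'+L})=O(\log L).$$

Go from $p_{t'}$ to $p_{t'+L}$ along the blocks, cross to $q_{s'+L}$, return along the blocks to $q_{s'}$, and cross back to $p_{t'}$. This gives a $w$-polygon. By Lemma 9, $\phi\approx\psi$ and some $P_i$ matches $Q_i$. These two sides have length at most $\ell$. They contain, respectively, points of the $\langle h\rangle$-orbits of $p_{(i-1)\ell}$ and $q_{(i-1)\ell}$. The second assertion follows. $\square$

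Now let $\phi,\psi$ be non-elementary, with $\phi(w)$ conjugate to $\psi(w)$. After interchanging them if necessary, and conjugating $\psi$ together with its frame, we are in the situation of Claim 2. So $\phi\approx\psi$.

Next suppose that $h=f^k$ with $k\ge2$. Put $f_0=f^{\lfloor k/2\rfloor}$, and apply Claim 2 to $\psi=f_0\phi f_0^{-1}$ with the frame $(f_0o,\lambda)$. Here $q_t=f_0p_t$, so $\tau(h^jf_0)\le2\ell+\kappa_1$ for some $j$. On the other hand,
$$\tau(h^jf_0)=\Big|\,j+\frac{\lfloor k/2\rfloor}{k}\Big|\,\tau(h)\ge\frac{\theta L}{15},$$
which is a contradiction for large $L$. Thus $w$ is determining.

It remains to pass to reduced length. Let $\mathcal B\subset F_n$ be the set of elements that are not determining, and let $b_L$ be its proportion among the elements of length $L$. Let $W_T\in F_n$ be the product of $T$ random letters. We have shown that $\mathbb P(W_T\in\mathcal B)\le Ce^{-cT}$.

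Given that its reduced length is $L$, the element $W_T$ is uniformly distributed among the elements of that length. Almost surely the walk $(W_T)$ takes reduced length $L$ at some time $T\ge L$. Hence
$$b_L\le\sum_{T\ge L}b_L\,\mathbb P(|W_T|=L)\le\sum_{T\ge L}\mathbb P(W_T\in\mathcal B)=O(e^{-cL}).$$
This proves (iii). $\square$

## 6. Proofs of Theorem 1 and the Corollaries

A hyperbolic group $G$ acts acylindrically on its Cayley graph, and this action satisfies (i). Indeed, suppose that no word of length at most $2$ has loxodromic image under $\phi$. By (Q2), all $\phi(x_i)$ move some vertex by a bounded amount. So $\phi$ is conjugate to one of finitely many homomorphisms, and each non-elementary one among these has a loxodromic value. For simplicial trees, (Q2) applied to arbitrarily large multiples of the metric gives (i) with $M=2$.

Now let $G$ be torsion-free hyperbolic. Then every non-cyclic subgroup is non-elementary, and the centralizer of every non-trivial element is cyclic.

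*Proof of Theorem 1.* By Theorem 2, almost every $w\in[F_n,F_n]$ is determining. Identify tuples with homomorphisms. If $X$ generates a cyclic subgroup, then $w(X)=1$ because $w\in[F_n,F_n]$. Otherwise $w(X)$ is loxodromic and is not a proper power. This is (a).

If $w(X)=w(Y)\ne1$, then both tuples are non-elementary, so $Y=gXg^{-1}$ for some $g\in G$. This $g$ centralizes $w(X)$. The centralizer is cyclic, and $w(X)$ generates it by (a). This is (b). $\square$

*Proof of Corollary 1.* A determining word is not killed by any homomorphism $F_n\to G$ with non-cyclic image. For the last assertion take $G=F_2$. $\square$

*Proof of Corollary 2.* Each of $u_1$, $u_2$, $u_1u_2$ and $u_1u_2^{-1}$ is uniformly distributed given its length, and has length at least $L$ outside an exponentially small event. So with probability $1-O(e^{-cL})$ all four are determining.

Let $\phi,\psi$ have non-cyclic images and agree on $u_1,u_2$. Then $\psi=g\phi g^{-1}$, where $g$ commutes with $\phi(u_1)$ and $\phi(u_2)$. If $g\ne1$, both of these elements lie in the cyclic centralizer of $g$. Each generates it, since neither is trivial or a proper power. Then $\phi$ kills $u_1u_2$ or $u_1u_2^{-1}$, which is impossible. So $g=1$.

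For a finitely generated group, take the images of $u_1,u_2$ under a surjection from some $F_n$. $\square$

We close with three remarks showing that the statements cannot be relaxed.

**Remark 1.** The word must depend on $G$. Given $w\ne1$, let $r$ generate its centralizer in $F_n$. The double $F_n*_{\langle r\rangle}F_n$ is torsion-free and hyperbolic [2]. The two copies of the basis give the same non-trivial value of $w$. They are not conjugate, because the two vertex groups are not conjugate.

**Remark 2.** The group $K$ is needed in the presence of torsion. For any $w$ there is a non-trivial homomorphism $\chi:F_n\to\mathbb Z/2$ with $\chi(w)=0$. The homomorphisms $(\mathrm{id},0)$ and $(\mathrm{id},\chi)$ into $F_n\times\mathbb Z/2$ agree on $w$ and are not conjugate.

**Remark 3.** Condition (i) can fail. By [20], every countable family of countable acylindrically hyperbolic groups has a common finitely generated acylindrically hyperbolic quotient. Let $Q$ be such a quotient of all non-elementary hyperbolic groups. For almost every $w$, the group $\langle x_1,\dots,x_n\mid w\rangle$ is a non-elementary hyperbolic small cancellation group, so some surjection $F_n\to Q$ kills $w$. By Theorem 2, no non-elementary acylindrical action of $Q$ has a determining word.
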